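\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\Baire}{\om^\om}
\newcommand{\ep}{\varepsilon}
\newcommand{\fr}{{}^{\frown}}
\newcommand{\mul}{\leadsto}
\newcommand{\ad}{\sqcup}
\newcommand{\syn}{\mathtt{Syn}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bSig}{\mathbf{\Sigma}}
\newcommand{\eval}[1]{[\![#1]\!]}
\newcommand{\pcolon}{\colon\!\!\subseteq}
\newcommand{\aesub}{\subseteq^{\ast}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dom}{dom}
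\DeclareMathOperator{\Int}{int}

\title[Flowcharts as systems of inclusions]{Flowcharts as systems of inclusions:\\ A short proof of Louveau's theorem\\ for Borel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kihara and Sasaki carried Louveau's theorem over from sets to functions:
For a hyperarithmetical term $t$, every $\Delta^1_1$ function in the class $\bSig_t$ has a hyperarithmetical $\bSig_t$-code.
We give a short proof of this theorem, and of its extension and domination variants, without assuming Louveau's theorem.
The idea is to replace a flowchart with a well-founded system of inclusions, whose solutions are closed under unions.
We also show that the two variants fail on the half-line, which answers a question of Kihara and Sasaki.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
In \cite{Lou80}, Louveau proved that Borel rank is an effective notion: for $\xi<\om_1^{\rm CK}$, a set which is both $\Delta^1_1$ and $\bSig^0_\xi$ has a hyperarithmetical $\bSig^0_\xi$-code.
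His proof uses the Gandy-Harrington topology; see Miller \cite[Section 33]{Mil95} for another exposition.
In \cite{Lou83}, he obtained the same result for Borel Wadge classes.
More recently, Day-Greenberg-Harrison-Trainor-Turetsky \cite{DGHT22,DGHT24} reproved both results for subsets of the Baire space, by combining games with the machinery of true stages.

The Wadge classes of Borel functions into a better-quasi-order were described by Kihara-Montalb\'an \cite{KM19}, who attached a class $\bSig_t$ to each term $t$ of an infinitary language.
Kihara-Sasaki \cite{KS21} characterized $\bSig_t$ by flowcharts, and proved that
\[\bSig_t(X)\cap\Delta^1_1=\Sigma_t(\Delta^1_1;X)\]
for any computable Polish space $X$ and hyperarithmetical term $t$.
Their proof is an induction on terms, with a separate argument for each kind of branching.
It takes Louveau's separation theorem and approximation lemma as inputs, applies $\Pi^1_1$-reflection, and pastes together infinitely many flowcharts along disjoint sets.
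The pasting uses zero-dimensionality, so the result is first proved for $\Baire$, and then moved to $X$ by Selivanov's theorem \cite{Sel19} on Vaught transforms.

In this article, we give a shorter proof.
A flowchart is awkward to handle because it uses its tests both positively and negatively.
We move each negative occurrence to the other side of an inclusion.
The correctness of a flowchart then becomes a well-founded system of conditions of the single form
\[W_i\subseteq G_i\cup\bigcup_{i\to j}W_j,\]
where the $G_i$ are given $\Pi^1_1$ sets, and the $W_i$ are unknown Borel sets of prescribed ranks.
Any countable union of solutions is a solution, so there is nothing to paste.
One short induction shows that the union of all hyperarithmetical solutions contains every solution up to a meager set, and the theorem follows.
The argument runs directly in $X$.
It needs neither the reflection theorem nor Vaught transforms, and involves no games or true stages.
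Louveau's separation theorem comes out as the case of one unknown.

Several ingredients are borrowed.
Lemma \ref{lem:interior} is a variant of Louveau's approximation lemma \cite[Lemma 8]{Lou80}, and its proof, which we include, is a condensed form of his argument.
The idea of comparing a boldface witness with the union of all effective ones is also Louveau's, and is used in \cite{KS21}.
Describing a partition by differences within an ordered family of sets is familiar from Kosub-Wagner \cite{KW08} and Selivanov \cite{Sel04,Sel19}.
Our contribution is to flatten a whole term, with all its ranks, into one positive system (Proposition \ref{prop:translation}), and to carry out the effectivization there (Lemma \ref{lem:main}).

Finally, Kihara-Sasaki \cite[Question 1]{KS21} asked whether their extension and domination theorems for $\Baire$ are true in every computable Polish space.
In Section \ref{sec:counter}, which is independent of the main proof, we give a counterexample on $[0,\infty)$.

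\subsection{Preliminaries}
Our reference for effective descriptive set theory is Moschovakis \cite{Mos09}.
Throughout, $X$, $Y$ and $Q$ are computable Polish spaces.
In each of them, $(B_e)_{e\in\om}$ lists the basic open sets, including $\emptyset$; in $\Baire$ these are the usual clopen sets.
A partial function $f\pcolon X\to Y$ is {\em $\Gamma$-measurable} if the relation $f(x)\in B_e$ is in $\Gamma$.
We write $\ep$ for the empty string, $\preceq$ for the initial segment relation, and $\sigma\fr n$ for the string $\sigma$ followed by $n$.
Finite strings are identified with natural numbers.
A sequence of ordinals is $\Delta^1_1$ if it is given by a $\Delta^1_1$ sequence of well-orders on subsets of $\om$; its terms are then below $\om_1^{\rm CK}$.

\subsubsection*{Coding a Borel set}
A {\em $\bSig^0_\xi$-code} is a real which lists countably many {\em items}, and it denotes their union.
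An item is either a basic open set, given by its index, or the complement of a set given by a $\bSig^0_\eta$-code with $1\leq\eta<\xi$.
The sets with a $\Delta^1_1$ such code form the class $\Sigma^0_\xi(\Delta^1_1)$.
We use the following standard properties.
If $(\xi_i)$ is a $\Delta^1_1$ sequence of ordinals, then ``$c$ is a $\bSig^0_{\xi_i}$-code'' is $\Pi^1_1$ in $(c,i)$.
For codes $c$, both membership and non-membership of $x$ in the coded set are $\Pi^1_1$ in $(c,x)$.
From a sequence of $\bSig^0_\xi$-codes one computes a $\bSig^0_\xi$-code of the union, by merging the lists.

\section{Negation-elimination}

\subsection{Flowchart}
We recall the definitions from \cite[Sections 2 and 3]{KS21}.
A {\em term} $t$ over $Q$ is given by its syntax tree, a labeled well-founded tree $\syn_t\subseteq\om^{<\om}$.
Each leaf $\rho$ has a label $q_\rho\in Q$.
Any other node $\sigma$ is labeled by $\mul$ and has the children $\sigma\fr0,\sigma\fr1$, or by $\ad$ and has the children $\sigma\fr n$ $(n\in\om)$, or by some $\phi_\alpha$ $(\alpha<\om_1)$ and has the single child $\sigma\fr0$.
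We write $\ch(\sigma)$ for the set of children of $\sigma$.
If $\phi_{\alpha_1},\dots,\phi_{\alpha_\ell}$ are the labels of the last kind on the proper initial segments of $\sigma$, read from the root, then
\[\rank(\sigma)=1+\om^{\alpha_1}+\dots+\om^{\alpha_\ell}.\]
The term is {\em hyperarithmetical} if the tree and its labeling have a $\Delta^1_1$ code.
In this case the ranks form a $\Delta^1_1$ sequence of ordinals.

\begin{definition}
A {\em flowchart} $\bfS$ on $t$ over $X$ consists of a $\bSig^0_{\rank(\sigma)}$ set $S_\sigma\subseteq X$ for each $\mul$-node $\sigma$, and $\bSig^0_{\rank(\sigma)}$ sets $S_{\sigma,n}\subseteq X$ $(n\in\om)$ for each $\ad$-node $\sigma$.
It is a {\em $\Delta^1_1$ flowchart} if these sets have a $\Delta^1_1$ sequence of codes of the stated ranks.
The set $D_\sigma$ of inputs which {\em reach} $\sigma$ is defined by $D_\ep=X$ and
\begin{align*}
&D_{\sigma\fr0}=D_\sigma\setminus S_\sigma,\quad D_{\sigma\fr1}=D_\sigma\cap S_\sigma&&\text{at a $\mul$-node,}\\
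&D_{\sigma\fr n}=D_\sigma\cap S_{\sigma,n}&&\text{at a $\ad$-node,}\\
&D_{\sigma\fr0}=D_\sigma&&\text{at a $\phi_\alpha$-node.}
\end{align*}
\end{definition}

As in \cite[Section 3.2]{KS21}, $\bfS$ is {\em total} if $D_\sigma\subseteq\bigcup_nS_{\sigma,n}$ at every $\ad$-node.
Every input then reaches a leaf, and we put $\eval{\bfS}(x)=\{q_\rho:\rho\text{ is a leaf and }x\in D_\rho\}$.
If this set is always a singleton, then $\bfS$ is {\em deterministic}, and it {\em determines} a function $X\to Q$.
The functions determined by total deterministic flowcharts on $t$ form the class $\bSig_t(X)$.
Those for which the flowchart can be taken $\Delta^1_1$ form the class $\Sigma_t(\Delta^1_1;X)$.

Each of our theorems prescribes the inputs on which a run may stop at a given node.
We give this a name.

\begin{definition}
A {\em specification} on $t$ is a family $\bfG=(G_\sigma)_{\sigma\in\syn_t}$ of subsets of $X$ such that $G_\sigma=\emptyset$ at all $\mul$-nodes and $\phi_\alpha$-nodes.
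A flowchart {\em meets} $\bfG$ if
\begin{equation}\label{eq:meet}
D_\sigma\subseteq G_\sigma\cup\bigcup_{\tau\in\ch(\sigma)}D_\tau\qquad\text{for all }\sigma\in\syn_t.
\end{equation}
\end{definition}

Condition \eqref{eq:meet} is automatic at $\mul$-nodes and $\phi_\alpha$-nodes.
At a leaf it says that $D_\rho\subseteq G_\rho$.
At a $\ad$-node with $G_\sigma=\emptyset$ it is the totality condition.

\subsection{System of inclusions}

\begin{definition}
A {\em system} consists of a set $I\subseteq\om$, a relation $\to$ on $I$ with no infinite path $i_0\to i_1\to\cdots$, countable ordinals $\xi_i\geq1$, and sets $G_i\subseteq X$ $(i\in I)$.
A {\em solution} is a family $W=(W_i)_{i\in I}$ of sets $W_i\in\bSig^0_{\xi_i}(X)$ such that
\begin{equation}\label{eq:system}
W_i\subseteq G_i\cup\bigcup_{i\to j}W_j\qquad\text{for all }i\in I.
\end{equation}
It is a {\em $\Delta^1_1$ solution} if there is a $\Delta^1_1$ sequence of $\bSig^0_{\xi_i}$-codes for the sets $W_i$.
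The system is {\em effective} if $I$, $\to$ and $(\xi_i)$ are $\Delta^1_1$, and $(G_i)$ is uniformly $\Pi^1_1$.
\end{definition}

The family of empty sets is a solution, and so is the coordinatewise union of countably many solutions.

\subsection{Translation}
Let $\bfG$ be a specification on $t$.
For $\sigma\in\syn_t$, consider the branches that were declined on the way to $\sigma$:
\[N(\sigma)=\{\tau\fr1:\tau\text{ is a $\mul$-node and }\tau\fr0\preceq\sigma\}.\]
The {\em system of $\bfG$} has the index set $\syn_t$, the sets $G_\sigma$, the ordinals $\xi_\ep=1$ and $\xi_{\sigma\fr n}=\rank(\sigma)$, and the relation
\[\sigma\to\tau\iff\tau\in\ch(\sigma)\cup N(\sigma).\]
To see that there is no infinite path, reorder $\om$ as $1,0,2,3,\dots$.
If $\sigma\to\tau$, then $\tau$ precedes $\sigma$ in the resulting Kleene-Brouwer order, which is a well-order on the well-founded tree $\syn_t$.

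\begin{example}
For $t=p\mul q$, the system asks for open sets with
\[W_\ep\subseteq W_0\cup W_1,\qquad W_0\subseteq G_0\cup W_1,\qquad W_1\subseteq G_1.\]
If $W_\ep=X$, then $X\setminus G_0\subseteq W_1\subseteq G_1$, so $W_1$ is a correct test at the root.
\end{example}

\begin{prop}\label{prop:translation}
Let $\bfG$ be a specification on $t$.
\begin{enumerate}
\item If some flowchart meets $\bfG$, then the system of $\bfG$ has a solution with $W_\ep=X$.
\item If $W$ is a solution with $W_\ep=X$, then $S_\sigma=W_{\sigma\fr1}$ and $S_{\sigma,n}=W_{\sigma\fr n}$ define a flowchart which meets $\bfG$.
\end{enumerate}
\end{prop}

\begin{proof}
For a family $W$, put $E_\sigma=\bigcup_{\tau\in N(\sigma)}W_\tau$.
Thus $E_\ep=\emptyset$, at a $\mul$-node we have $E_{\sigma\fr0}=E_\sigma\cup W_{\sigma\fr1}$, and $E_{\sigma\fr n}=E_\sigma$ in all other cases.
The inclusion \eqref{eq:system} for $\sigma$ reads
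\begin{equation}\label{eq:rewritten}
W_\sigma\setminus E_\sigma\subseteq G_\sigma\cup\bigcup_{\tau\in\ch(\sigma)}W_\tau.
\end{equation}

(1) Let $W_\sigma$ be the intersection of the tests used positively on the way to $\sigma$.
That is, define $W_\sigma$ by the same recursion as $D_\sigma$, except that $W_{\sigma\fr0}=W_\sigma$ at a $\mul$-node.
Ranks do not decrease along a branch, so $W_\sigma\in\bSig^0_{\xi_\sigma}$.
By induction on length, $D_\sigma=W_\sigma\setminus E_\sigma$.
Indeed, the only step at which the two recursions differ or $E_\sigma$ changes is from a $\mul$-node $\sigma$ to $\sigma\fr0$, and there
\[D_{\sigma\fr0}=(W_\sigma\setminus E_\sigma)\setminus S_\sigma=W_\sigma\setminus(E_\sigma\cup W_{\sigma\fr1})=W_{\sigma\fr0}\setminus E_{\sigma\fr0}.\]
Hence \eqref{eq:meet} implies \eqref{eq:rewritten}.

(2) The tests have the required ranks, since $\xi_{\sigma\fr n}=\rank(\sigma)$.
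We show $D_\sigma\subseteq W_\sigma\setminus E_\sigma$ by induction on length.
This is true at the root.
If it is true at $\sigma$, then \eqref{eq:rewritten} gives
\begin{equation}\label{eq:step}
D_\sigma\subseteq G_\sigma\cup\bigcup_{\tau\in\ch(\sigma)}(D_\sigma\cap W_\tau).
\end{equation}
Let $\tau\in\ch(\sigma)$.
If $\sigma$ is a $\ad$-node, or a $\mul$-node with $\tau=\sigma\fr1$, then $D_\tau=D_\sigma\cap W_\tau$.
Otherwise $\tau=\sigma\fr0$, $G_\sigma=\emptyset$, and $D_\tau$ is $D_\sigma\setminus W_{\sigma\fr1}$ or $D_\sigma$, according as the label is $\mul$ or $\phi_\alpha$; so $D_\tau\subseteq W_\tau$ by \eqref{eq:step}.
In all cases $D_\tau$ is disjoint from $E_\tau$, which completes the induction.
Finally, at leaves and $\ad$-nodes, \eqref{eq:step} is exactly \eqref{eq:meet}.
\end{proof}

\section{Effectivization}

\subsection{Main results}
We prove the following theorems.
In all of them, $t$ is a hyperarithmetical term.

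\begin{theorem}[Kihara-Sasaki {\cite[Theorem 5.1]{KS21}}]\label{thm:main}
For any computable Polish spaces $X$ and $Q$, a function $f\colon X\to Q$ is in $\Sigma_t(\Delta^1_1;X)$ if and only if it is $\Delta^1_1$-measurable and in $\bSig_t(X)$.
\end{theorem}

\begin{theorem}[Domination and extension {\cite[Theorems 5.2 and 5.3]{KS21}}]\label{thm:domination}
Let $\lhd$ be a $\Pi^1_1$ binary relation on $Q$, and let $f\pcolon\Baire\to Q$ be $\Pi^1_1$-measurable with $\dom(f)\in\Sigma^1_1$.
If some $g\in\bSig_t(\Baire)$ satisfies $f(x)\lhd g(x)$ for all $x\in\dom(f)$, then so does some $g\in\Sigma_t(\Delta^1_1;\Baire)$.
\end{theorem}

The domination theorem is the case where $\lhd$ is a quasi-order, and the extension theorem is the case where $\lhd$ is equality.
The same method applies when the leaves carry functions instead of values.

\begin{theorem}[Decomposition; cf.\ {\cite[Theorem 5.4]{KS21}} and Remark \ref{rem:scope}]\label{thm:decomposition}
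Let $f\colon X\to Y$ be $\Delta^1_1$-measurable, and attach to the leaves $\rho$ of $\syn_t$ functions $h_\rho\pcolon X\to Y$ with uniformly $\Delta^1_1$ graphs.
If there is a total flowchart on $t$ such that each $h_\rho$ is defined and equal to $f$ on $D_\rho$, then there is a $\Delta^1_1$ one.
\end{theorem}

\subsection{Auxiliary tools}
We quote two textbook facts.

\begin{fact}[see {\cite[Sections 4B and 4D]{Mos09}}]\label{fact:basic}\
\begin{enumerate}
\item There are a $\Pi^1_1$ set $L\subseteq\om$ and an enumeration $(d_e)_{e\in L}$ of the $\Delta^1_1$ reals such that ``$e\in L$ and $d_e(k)=m$'' is $\Pi^1_1$.
If $P$ is $\Pi^1_1$, then so is ``$e\in L$ and $P(x,d_e)$''.
\item Every $\Pi^1_1$ subset of $X\times\om$ has a $\Pi^1_1$ uniformization.
\item Two disjoint $\Sigma^1_1$ subsets of $\om$ are separated by a $\Delta^1_1$ set.
\end{enumerate}
\end{fact}

The $\Sigma^1_1$ subsets of $X$ form a basis for the {\em Gandy-Harrington topology}, which refines the given one.
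Until Section \ref{sec:counter}, category refers to this topology, and $A\aesub B$ means that $A\setminus B$ is meager.

\begin{fact}[see {\cite[Proposition 6]{Lou80}}]\label{fact:Baire}
No nonempty $\Sigma^1_1$ set is meager.
Hence, if $A$ is $\Sigma^1_1$, $P$ is $\Pi^1_1$, and $A\aesub P$, then $A\subseteq P$.
\end{fact}

The first lemma is a familiar form of Kreisel's selection theorem.

\begin{lemma}\label{lem:cover}
Let $C\subseteq\Baire$ be a $\Pi^1_1$ set with a $\Delta^1_1$ element, and let $V_c\subseteq X$ $(c\in C)$ be such that ``$c\in C$ and $x\in V_c$'' is $\Pi^1_1$.
Then $U=\bigcup\{V_c:c\in C\cap\Delta^1_1\}$ is $\Pi^1_1$.
For every $\Sigma^1_1$ set $A\subseteq U$, there is a $\Delta^1_1$ sequence $(c_n)$ in $C$ with $A\subseteq\bigcup_nV_{c_n}$.
\end{lemma}

\begin{proof}
The sets $M=\{e\in L:d_e\in C\}$ and $\{(x,e):e\in M,\ x\in V_{d_e}\}$ are $\Pi^1_1$, and so is the projection $U$ of the latter.
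Let $R$ be a $\Pi^1_1$ uniformization of the latter set.
The numbers that $R$ selects for points of $A$ form the $\Sigma^1_1$ set
\[K=\{e:(\exists x\in A)(\forall e'\neq e)\ \neg R(x,e')\}\subseteq M.\]
Take a nonempty $\Delta^1_1$ set $K'$ with $K\subseteq K'\subseteq M$, and let $(c_n)$ enumerate $(d_e)_{e\in K'}$.
\end{proof}

For $1\leq\xi<\om_1^{\rm CK}$ and a $\Pi^1_1$ set $P\subseteq X$, define
\[\Int_\xi(P)=\bigcup\{V\in\Sigma^0_\xi(\Delta^1_1):V\subseteq P\}.\]
Apply Lemma \ref{lem:cover} to the $\bSig^0_\xi$-codes of subsets of $P$.
It shows that $\Int_\xi(P)$ is $\Pi^1_1$, and that every $\Sigma^1_1$ subset of $\Int_\xi(P)$ lies in a single $\Sigma^0_\xi(\Delta^1_1)$ subset of $P$.

\begin{lemma}[after Louveau \cite{Lou80}]\label{lem:interior}
Let $1\leq\xi<\om_1^{\rm CK}$.
If $S$ is $\bSig^0_\xi$, $P$ is $\Pi^1_1$, and $S\aesub P$, then $S\aesub\Int_\xi(P)$.
\end{lemma}

\begin{proof}
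We use induction on $\xi$.
Since $S$ is a countable union of items, we may assume that it is an item.
If $S$ is basic open, then $S\subseteq P$ by Fact \ref{fact:Baire}, and so $S\subseteq\Int_\xi(P)$.

Suppose that $X\setminus S$ is $\bSig^0_\eta$ with $\eta<\xi$, and that $S\setminus\Int_\xi(P)$ is not meager.
This set has the Baire property, so there is a nonempty $\Sigma^1_1$ set $A\aesub S\setminus\Int_\xi(P)$.
As $X\setminus S\aesub X\setminus A$, the induction hypothesis gives
\[X\setminus P\aesub X\setminus S\aesub\Int_\eta(X\setminus A).\]
By Fact \ref{fact:Baire}, $X\setminus P\subseteq\Int_\eta(X\setminus A)$.
So there is $V\in\Sigma^0_\eta(\Delta^1_1)$ with $X\setminus P\subseteq V\subseteq X\setminus A$.
Then $X\setminus V$ is a $\Sigma^0_\xi(\Delta^1_1)$ set between $A$ and $P$, whence $A\subseteq\Int_\xi(P)$.
By the choice of $A$, it follows that $A$ is meager, contrary to Fact \ref{fact:Baire}.
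\end{proof}

\subsection{Proof of the main results}

\begin{lemma}[Main Lemma]\label{lem:main}
Let $W$ be a solution of an effective system, let $k\in I$, and let $H\subseteq W_k$ be $\Sigma^1_1$.
Then there is a $\Delta^1_1$ solution $W'$ with $H\subseteq W'_k$.
This holds even if $W$ satisfies \eqref{eq:system} only with $\aesub$ in place of $\subseteq$.
\end{lemma}

\begin{proof}
For $i\in I$, put
\[U_i=\bigcup\{W'_i:W'\text{ is a $\Delta^1_1$ solution}\},\qquad P_i=G_i\cup\bigcup_{i\to j}U_j.\]
The codes of solutions form a $\Pi^1_1$ set, as one reads off from \eqref{eq:system}, and the empty solution has a $\Delta^1_1$ code.
The union of a $\Delta^1_1$ sequence of solutions is a $\Delta^1_1$ solution.
Therefore Lemma \ref{lem:cover} gives the following, for each $\Delta^1_1$ set $J\subseteq I$:
\begin{itemize}
\item[($\dagger$)] The set $\bigcup_{j\in J}U_j$ is $\Pi^1_1$, and each of its $\Sigma^1_1$ subsets is contained in $\bigcup_{j\in J}W'_j$ for a single $\Delta^1_1$ solution $W'$.
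\end{itemize}
In particular, $U_i$ and $P_i$ are $\Pi^1_1$.

We claim that $\Int_{\xi_i}(P_i)\subseteq U_i$.
Let $V\subseteq P_i$ be $\Sigma^0_{\xi_i}(\Delta^1_1)$.
Applying ($\dagger$) to the $\Sigma^1_1$ set $V\setminus G_i$, we get a $\Delta^1_1$ solution $W'$ with $V\subseteq G_i\cup\bigcup_{i\to j}W'_j$.
Replace $W'_i$ with $W'_i\cup V$.
The $i$-th inclusion still holds, and in the other inclusions only the right-hand side can grow.
So we again have a $\Delta^1_1$ solution, and $V\subseteq U_i$, as claimed.

Now $W_i\aesub U_i$ for all $i$, by well-founded induction along $\to$.
Indeed, if $W_j\aesub U_j$ whenever $i\to j$, then $W_i\aesub P_i$ by \eqref{eq:system}, and so by Lemma \ref{lem:interior} and the claim,
\[W_i\aesub\Int_{\xi_i}(P_i)\subseteq U_i.\]

Thus $H\aesub U_k$, and $H\subseteq U_k$ by Fact \ref{fact:Baire}.
It remains to apply ($\dagger$) with $J=\{k\}$.
\end{proof}

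\begin{cor}\label{cor:spec}
Let $\bfG$ be a uniformly $\Pi^1_1$ specification on a hyperarithmetical term.
If some flowchart meets $\bfG$, then some $\Delta^1_1$ flowchart meets $\bfG$.
\end{cor}

\begin{proof}
The system of $\bfG$ is effective, and by Proposition \ref{prop:translation} (1) it has a solution with $W_\ep=X$.
Lemma \ref{lem:main} with $H=X$ gives a $\Delta^1_1$ such solution, and Proposition \ref{prop:translation} (2) reads it as a $\Delta^1_1$ flowchart.
\end{proof}

In the next three proofs, $G_\sigma=\emptyset$ unless $\sigma$ is a leaf.
So a flowchart meets $\bfG$ exactly when it is total and $D_\rho\subseteq G_\rho$ for all leaves $\rho$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in\bSig_t(X)$ be $\Delta^1_1$-measurable.
The sets
\[G_\rho=\{x:f(x)=q_\rho\}=\{x:(\forall e)\,[q_\rho\in B_e\Rightarrow f(x)\in B_e]\}\]
are uniformly $\Delta^1_1$.
A flowchart meets $\bfG$ if and only if it is total, deterministic, and determines $f$.
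Hence $f\in\Sigma_t(\Delta^1_1;X)$ by Corollary \ref{cor:spec}.
Conversely, if a $\Delta^1_1$ flowchart determines $f$, then the sets $D_\rho$ are uniformly $\Delta^1_1$, and $f(x)\in B_e$ if and only if $x\in D_\rho$ and $q_\rho\in B_e$ for some leaf $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domination}]
The graph of $f$ is $\Sigma^1_1$, since $f(x)=y$ if and only if $x\in\dom(f)$ and $(\forall e)\,[f(x)\in B_e\Rightarrow y\in B_e]$.
Hence the sets
\[G_\rho=\{x:(\forall y)\,[f(x)=y\Rightarrow y\lhd q_\rho]\}\]
are uniformly $\Pi^1_1$.
A flowchart for $g$ meets $\bfG$, so some $\Delta^1_1$ flowchart $\bfS$ does too.

To make $\bfS$ deterministic, apply the usual reduction argument at each $\ad$-node $\sigma$:
Arrange the items of all the sets $S_{\sigma,n}$ in one sequence, and remove from each item the earlier ones.
In $\Baire$ these items are $\mathbf{\Delta}^0_{\rank(\sigma)}$.
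So we obtain, effectively in the codes, pairwise disjoint $\bSig^0_{\rank(\sigma)}$ sets $S'_{\sigma,n}\subseteq S_{\sigma,n}$ with the same union.
The sets $D_\sigma$ can only shrink, so the new $\Delta^1_1$ flowchart is total and meets $\bfG$.
Each input now reaches exactly one leaf.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decomposition}]
Apply Corollary \ref{cor:spec} to the uniformly $\Delta^1_1$ sets $G_\rho=\{x\in\dom(h_\rho):h_\rho(x)=f(x)\}$.
\end{proof}

\begin{remark}\label{rem:scope}
In Corollary \ref{cor:spec}, it suffices that the given flowchart satisfies \eqref{eq:meet} with $\aesub$, since the proof of Proposition \ref{prop:translation} (1) then gives \eqref{eq:system} with $\aesub$.
Take $G_\sigma=X\setminus H$ at $\ad$-nodes, where $H$ is $\Sigma^1_1$, and $G_\rho=\{x:x\notin\dom(f)\text{ or }f(x)\lhd q_\rho\}$ at leaves.
This gives \cite[Lemma 5.15]{KS21} and, after the reduction above, \cite[Lemma 5.14]{KS21}, the two general lemmas from which the main theorems of that article are derived.

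The decomposition theorem \cite[Theorem 5.4]{KS21} is worded for continuous pieces $h_\rho$ which are $\Delta^1_1$ one at a time, and which may be chosen anew.
Its proof applies Lemma 5.15 to the term with these pieces substituted, and the lemma requires that term to be hyperarithmetical.
This is the uniformity assumed in Theorem \ref{thm:decomposition}, and we make no claim without it.
\end{remark}

\begin{remark}
As noted in \cite{KS21}, Theorem \ref{thm:main} is also true when $X$ is computable quasi-Polish.
Our proof covers this case.
Such a space is a $\Pi^0_2$ subspace of $\mathcal{P}(\om)$ \cite{BPS20}, hence a $\Delta^1_1$ subset of $2^\om$, so Facts \ref{fact:basic} and \ref{fact:Baire} apply to it.
The items of the second kind now have the form $B_e\setminus R$ with $R\in\bSig^0_\eta$.
In Lemma \ref{lem:interior}, choose $A\subseteq B_e$, and write $R$, $B_e\setminus P$ and $B_e\setminus V$ for $X\setminus S$, $X\setminus P$ and $X\setminus V$.
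\end{remark}

\subsection{A counterexample on the half-line}\label{sec:counter}
The proof of Theorem \ref{thm:domination} uses the space $\Baire$ only to make the flowchart deterministic.
We show that this step can fail in a connected space.
Category now refers to the usual topology of the line.

\begin{prop}
Let $X=[0,\infty)$.
There are a countable discrete space $Q$, a computable term $t$ over $Q$, and a function $f\pcolon X\to Q$ with an arithmetical graph, such that $f$ has an extension in $\bSig_t(X)$ but none in $\Sigma_t(\Delta^1_1;X)$.
\end{prop}

\begin{proof}
By Kleene's theorem, there is a computable tree $T\subseteq\om^{<\om}$ which has an infinite path but no $\Delta^1_1$ one; see \cite[Section 4D]{Mos09}.
Let $Q$ consist of the nodes of $T$ and new points $a_n,b_n$ $(n\in\om)$.
Put $f(x)=a_{\lfloor x\rfloor}$ for $x\in X\cap\mathbb{Q}$, and $f(x)=b_{\lfloor x\rfloor}$ for $x\in X\cap(\mathbb{Q}+\sqrt2)$.
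Writing $|r|$ for the length of $r$ and $s^-$ for the parent of $s$, define
\[u_r=\phi_0\bigl(r\mul(a_{|r|}\ad b_{|r|}\ad b_{|r|}\ad\cdots)\bigr),\qquad t=\bigsqcup_{s\in T\setminus\{\ep\}}(u_s\mul u_{s^-}).\]
The tests inside each $u_r$ are $\bSig^0_2$, and the others are open.

Let $z$ be a path through $T$.
At the root, assign $[0,2)$ to $z{\upharpoonright}1$, assign $(n,n+2)$ to $z{\upharpoonright}(n+1)$ for $n\geq1$, and assign $\emptyset$ to all other $s$.
In the summand for $s=z{\upharpoonright}(n+1)$, use the test $x<n+1$.
Inside each $u_r$, first test $x\in\dom(f)$, and then branch on $\mathbb{Q}$ and $\mathbb{Q}+\sqrt2$.
This flowchart determines the extension of $f$ whose value outside $\dom(f)$ is $z{\upharpoonright}\lfloor x\rfloor$.

Conversely, let $\bfS$ be a total deterministic flowchart on $t$ which determines an extension $g$ of $f$.
Let $(O_s)$ be its open cover at the root.
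We claim that, for comeager many $x\in O_s$, the value $g(x)$ is an initial segment of $s$ of length $\lfloor x\rfloor$.
Up to a nowhere dense set, $O_s$ is a union of open intervals $J$, each of which lies in some $(m,m+1)$ and is sent entirely to one $u_r$ with $r\in\{s,s^-\}$.
The rational points of $J$ force $|r|=m$.
The set $J\cap g^{-1}\{a_m\}$ is $\bSig^0_2$ and misses a dense set, so it is meager; the same is true for $b_m$.
Hence $g=r$ on a comeager subset of $J$, which proves the claim.

For $n\geq1$, let $s_n$ be the first $s$ with $n\in O_s$.
Since $g$ takes both values $a_{n-1}$ and $a_n$ on $O_{s_n}$, we have $|s_n|=n$.
By the claim, $s{\upharpoonright}n=s'{\upharpoonright}n$ whenever $O_s\cap O_{s'}$ meets $(n,n+1)$.
As this interval is connected, $s{\upharpoonright}n$ is the same for all $s$ such that $O_s$ meets it.
In particular, $s_n\preceq s_{n+1}$.
Thus $\bigcup_ns_n$ is a path through $T$ which is arithmetical in any code of $\bfS$, and so $\bfS$ is not $\Delta^1_1$.
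\end{proof}

Since extension is a special case of domination, both parts of \cite[Question 1]{KS21} have a negative answer.

\end{document}
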